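\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\grass}{\operatorname{Grass}}
\newcommand{\maps}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\simb}{\stackrel{bir}{\sim}}

\begin{document}

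\title{Ternary solutions of quadratic forms in six variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $Q^n=(q=0)\subset\p^{n+1}$ be a smooth quadric over a field $k$. The nonzero solutions of $q=0$ in ternary forms of degree $d\geq 1$, taken up to scalars, make up a projective algebraic set $\maps_d(\p^2,Q^n)$. The solutions without common zeros give the open subset $\maps^\circ_d(\p^2,Q^n)$ of morphisms. This note determines the birational types of the irreducible components for $n=4$, in every degree and over every field.

The case $d=2$ is the main result of Koll\'ar \cite[Thms.~3--4, Props.~5--6]{Kol}. For $\chr k\neq 2$ he proves that morphisms are dense in $\maps_2(\p^2,Q^4)$ and that there are five geometric components, all rational. Over $k$ they are birational to products of projective spaces with
$$
\spec L\times Q^4,\qquad \OG(\p^1,Q^4),\qquad \OG(\p^2,Q^4).
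$$
Here $\OG(\p^r,Q^n)$ is the variety of $r$-planes in $Q^n$, and $L$ is the \'etale quadratic $k$-algebra whose spectrum parametrizes the two families of planes in $Q^4$.

For higher degrees, Ellia \cite{Ell} found the possible homology classes of morphisms $\p^2\to Q^4$ in characteristic 0, after partial results in \cite{ELN}. The irreducibility theorems of Browning--Yamagishi \cite{BY} and Mishra \cite{Mis} require $n$ to be large compared with $d$.

We show that density and geometric rationality persist for all $d$, and that only one entry has to be added to Koll\'ar's list, namely $Q^4$ itself. The role of the image surface is taken over by the following invariant. We write $x^+=\max\{x,0\}$.

\begin{defn}\label{type.defn}
A {\it type} of degree $d$ is a sequence $\tau=(\tau_j)_{j\in\z}$ of nonnegative integers with sum $d$. Its {\it conjugate} is given by $\bar\tau_j=\tau_{1-j}$. We call $\tau$ {\it admissible} if both $\tau$ and $\bar\tau$ satisfy
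$$
\tau_{j+1}\geq\min\{\tau_j,2\}\qtq{for every $j<0$.}
\eqno{(\ref{type.defn}.1)}
$$
Set
$$
\epsilon(\tau)=2\sum_j\bigl((j-2)^++(-1-j)^+\bigr)\tau_j-\sum_{i-j\geq 2}\tau_i\tau_j.
$$
Over $\bar k$, identify $Q^4$ with the Grassmannian $\grass(2,4)$. A morphism $\p^2\to Q^4$ {\it has type} $\tau$ if the pull-back $E$ of the universal quotient bundle satisfies
$$
h^0\bigl(E(\ell)\bigr)=2h^0\bigl(\o_{\p^2}(\ell)\bigr)+\sum_j(j+\ell+1)^+\tau_j
\qtq{for every $\ell\in\z$.}
\eqno{(\ref{type.defn}.2)}
$$
Let $\maps_\tau$ be the set of these morphisms.
\end{defn}

We state the result first over algebraically closed fields.

\begin{thm}\label{geom.thm}
Let $k$ be algebraically closed, of any characteristic.
\begin{enumerate}
\item $\maps^\circ_d(\p^2,Q^4)$ is dense in $\maps_d(\p^2,Q^4)$.
\item $\maps^\circ_d(\p^2,Q^4)$ is the disjoint union of the sets $\maps_\tau$, where $\tau$ runs through the admissible types of degree $d$. These sets are nonempty, locally closed and irreducible.
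\item $\maps_\tau$ is rational, of dimension $d^2+6d+4+\epsilon(\tau)$.
\end{enumerate}
In particular, every irreducible component of $\maps_d(\p^2,Q^4)$ is rational.
\end{thm}

Interchanging the two families of planes replaces $\tau$ by $\bar\tau$; see (\ref{geom2.pf}). Hence $\maps_{[\tau]}:=\maps_\tau\cup\maps_{\bar\tau}$ is defined over the ground field. By Theorem \ref{geom.thm}, every irreducible component of $\maps_d(\p^2,Q^4)$ is birational to a component of some $\maps_{[\tau]}$. The main result describes these.

\begin{thm}\label{main.thm}
Let $Q^4$ be a smooth quadric over any field $k$ and $\tau$ an admissible type. Then $\maps_{[\tau]}$ is birational over $k$ to the product of a projective space with the variety $Z_\tau$ given by
$$
\begin{array}{c|cc}
 & \mbox{every $\tau_j$ is even} & \mbox{some $\tau_j$ is odd}\\ \hline
\tau\neq\bar\tau & \spec L\times Q^4 & \OG(\p^2,Q^4)\\
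\tau=\bar\tau & Q^4 & \OG(\p^1,Q^4)
\end{array}
$$
If $Z_\tau(k)=\emptyset$ then $\maps_{[\tau]}(k)=\emptyset$. Otherwise $\maps_\tau$ and $\maps_{\bar\tau}$ are defined and rational over $k$.
\end{thm}

It is convenient to write a type as the list in which $j$ appears $\tau_j$ times. For $d=2$ there are five admissible types, all with $\epsilon=0$. The pair $(1,1),(0,0)$ gives the Veronese surfaces, $(1,0)$ gives the projected Veronese surfaces, and the pair $(2,1),(0,-1)$ gives the quadruple planes. We thus recover Koll\'ar's birational descriptions, now also in characteristic 2. The new entry $Q^4$ first occurs for $(1,1,0,0)$.

\begin{cor}\label{exist.cor}
Let $k$ be infinite. There is a $k$-morphism $\p^2\to Q^4$ of degree $d$ exactly in the following cases.
\begin{enumerate}
\item $d$ is odd and $Q^4$ contains a $k$-plane.
\item $d\equiv 2\bmod 4$, and either $Q^4$ contains a $k$-line, or $Q^4(k)\neq\emptyset$ and $L\cong k\times k$.
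\item $4\mid d$ and $Q^4(k)\neq\emptyset$.
\end{enumerate}
\end{cor}

In one respect our description is less complete than the one for $d=2$. We do not decide, for every $d$, which of the $\maps_\tau$ lie in the closure of another one. (The analogous incidence problem for points in $\p^2$ is studied in \cite{DV}.) Section \ref{sec.comp} gives a necessary and a sufficient condition for $\maps_\tau$ to be dense in a component. They show that all four entries of the table occur for components, and that for $d=1,\dots,5$ the number of geometric components is $2,5,8,13,20$.

The method also applies to morphisms to two other kinds of quadrics. For $d=2$, compare \cite[Thm.~13]{Kol}. Other quadrics of dimension $\geq 5$ are not treated here.

\begin{thm}\label{36.thm}
Assume that $\chr k\neq 2$.
\begin{enumerate}
\item Every irreducible component of $\maps^\circ_d(\p^2,Q^3)$ is birational to the product of a projective space with $Q^3$ or $\OG(\p^1,Q^3)$.
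\item Suppose that both families of $3$-planes in $Q^6$ are defined over $k$. Then $\maps^\circ_d(\p^2,Q^6)$ has dimension $2d^2+9d+6$. It is birational to the product of a projective space with
$$
\left\{
\begin{array}{ll}
\OG(\p^2,Q^6)&\mbox{if $d$ is odd,}\\
\OG(\p^1,Q^6)&\mbox{if $d\equiv 2\bmod 4$,}\\
Q^6&\mbox{if $4\mid d$.}
\end{array}\right.
$$
\end{enumerate}
\end{thm}

\begin{say}[Method and related work]
We regard a map from $\p^2$ as a pencil of rational curves. Martin and Hermann \cite{MH} identified rational curves in a Grassmannian with transfer functions of linear systems. These have unique minimal realizations by Kalman's theory \cite{Kal}; see \cite{Haz} for families. Section \ref{sec.real} is a version of this theory over $\p^1$, combined with the spectral correspondence of \cite{BNR}.

Stratifications like ours are well known over algebraically closed fields. See \cite{BS, Zha} for resolutions and Hilbert functions of bundles on $\p^2$. Larson and Vemulapalli \cite{LV} stratify line bundles on smooth plane curves by the splitting type of their direct image on $\p^1$, and the second sum in $\epsilon(\tau)$ is their codimension. Thus Theorem \ref{geom.thm}.2 is close to known results.

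The new steps are the removal of base points in Section \ref{sec.dense} and the passage to arbitrary fields in Sections \ref{sec.herm}--\ref{sec.bir}. The latter uses hermitian realizations over a quaternion algebra.
\end{say}

\begin{notation}\label{not}
The coordinates on $\p^2$ are $(u{:}v{:}w)$. We set $o=(0{:}0{:}1)$ and let $\pi:\p^2\setminus\{o\}\to\p^1$ be the projection to $(u{:}v)$. A bundle $U$ on $\p^1$ has {\it type} $\tau$ if $U\cong\bigoplus_j\o(j)^{\tau_j}$.

Parameter spaces carry their reduced structure. Counting equations shows that every geometric component of $\maps_d(\p^2,Q^n)$ has dimension at least
$$
(n+2)\tbinom{d+2}{2}-1-\tbinom{2d+2}{2}.
\eqno{(\ref{not}.1)}
$$
This is $d^2+6d+4$ for $n=4$ and $2d^2+9d+6$ for $n=6$.

Birational equivalence is denoted by $\simb$. We use the following remark. If $X,X'$ are integral $K$-varieties and there are bijections $X(K')\cong X'(K')$, natural in the field extension $K'/K$, then $X\simb X'$. Indeed, the bijections match the scheme points and their residue fields, and the generic point is the one of largest transcendence degree.
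\end{notation}

\section{Realizations of maps}\label{sec.real}

In Sections \ref{sec.real}--\ref{sec.dense} the field $k$ is algebraically closed.

\begin{say}[Based maps]\label{based.say}
Consider the Grassmannian $\grass(m,2m)$ of $m$-dimensional subspaces of $k^m\oplus k^m$. Only $m=2$ is needed before Section \ref{sec.36}. In that case it is the quadric
$$
Q^4=(fg=\det h),
$$
where $h$ is a $2\times 2$ matrix, and a point $(f{:}h{:}g)$ with $f\neq 0$ is the graph of $h/f$.

Let $F$ be a tuple of forms of degree $d$ satisfying the Pl\"ucker equations. We call $F$ {\it based} if $F(o)$ is nonzero and represents $k^m\oplus 0$. Let $f$ be the coordinate that is nonzero at $o$, scaled to be monic in $w$. Where $f\neq 0$, the map $F$ is the graph of a matrix of rational functions
$$
\phi=\sum_{i\geq 0}c_iw^{-i-1}.
\eqno{(\ref{based.say}.1)}
$$
Here $c_i$ is a matrix of forms of degree $i+1$ in $u,v$.
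\end{say}

\begin{defn}\label{real.defn}
A {\it realization} of rank $d$ consists of a vector bundle $U$ of rank $d$ on $\p^1$ and maps
$$
\theta:U\to U(1),\qquad s:\o^m\to U,\qquad t:U\to\o(1)^m.
$$
After splitting $U$, these give a $(d+2m)\times(d+m)$ matrix of forms
$$
\begin{pmatrix} w-\theta & -s\\ 0 & 1\\ t & 0\end{pmatrix}:
\ \pi^*U(-1)\oplus\o^m\longrightarrow\pi^*U\oplus\o^m\oplus\o^m.
\eqno{(\ref{real.defn}.1)}
$$
Its maximal minors that contain the first $d$ rows are forms of degree $d$. By column operations, they equal $\det(w-\theta)$ times the Pl\"ucker coordinates of the graph of
$$
\phi=t(w-\theta)^{-1}s=\sum_{i\geq 0}t\theta^is\,w^{-i-1}.
$$
So they form a based tuple $F(U,\theta,s,t)$.

A set of sections {\it generates} $(U,\theta)$ at $p\in\p^1$ if their images under the powers of $\theta$ span the fiber $U(p)$. The annihilator of this span is $\theta$-stable. Hence generation fails at $p$ iff
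$$
\mbox{some left eigenvector of $\theta(p)$ kills all the sections.}
\eqno{(\ref{real.defn}.2)}
$$
(This is the Hautus test.) The realization is {\it controllable} at $p$ if $s$ generates at $p$. It is {\it observable} at $p$ if its transpose $(U^\vee(1),\theta^T,t^T,s^T)$ is controllable at $p$. If no point is mentioned, we mean every $p$. A controllable and observable realization is {\it minimal}. Since $\p^1$ is proper, these are open conditions on $(\theta,s,t)$.
\end{defn}

\begin{lem}\label{real.lem}
\begin{enumerate}
\item $F(U,\theta,s,t)$ has no base point over $p\in\p^1$ iff the realization is controllable and observable at $p$.
\item Every based tuple $F$ of degree $d$ without common factor comes from a controllable realization of rank $d$.
\item If $F$ is a morphism, this realization is minimal. The pull-back $E$ of the universal quotient bundle satisfies $h^0(E(\ell))=m\,h^0(\o_{\p^2}(\ell))+h^0(U(\ell))$. Every minimal realization of $F$ is isomorphic to this one.
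\end{enumerate}
\end{lem}

Proof. One of our minors of (\ref{real.defn}.1) is nonzero at a point iff the first $d$ rows are independent and the whole matrix has rank $d+m$. This says that no nonzero covector kills both $w-\theta$ and $s$, and no nonzero vector is killed by both $w-\theta$ and $t$. So (1) follows from (\ref{real.defn}.2).

For (2), let $S\subset\o^m\oplus\o^m$ be the saturated subsheaf on $\p^2$ that is generically the graph of $\phi$. It is reflexive, hence locally free. Outside the finite base locus it is the pull-back of the universal subbundle. Thus the first projection $S\to\o^m$ has determinant $f$. Its cokernel $M$ has projective dimension 1 and is supported on the curve $(f=0)$, which misses $o$. Therefore $U:=\pi_*M$ is a vector bundle of rank $d$.

Let $\theta$ be multiplication by $w$ and let $s$ be given by $\o^m\to M$. Then $s$ generates everywhere. A local section of $U$ is represented by a vector $x$ of polynomials in $w$. Let $t(x)$ be the coefficient of $w^{-1}$ in $\phi x$. This is well defined, since $\phi x$ is polynomial when $x$ comes from $S$. We have $t\theta^is=c_i$. So $F$ and $F(U,\theta,s,t)$ define the same rational map and have the same degree. As $F$ has no common factor, they are equal.

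In (3), minimality follows from (1). The second summand $\o^m$ gives an exact sequence $0\to\o^m\to E\to M\to 0$, and the formula follows since line bundles on $\p^2$ have no $H^1$. For uniqueness, note that in a minimal realization the maps $\theta^is$ give a surjection $\bigoplus_{i\geq 0}\o(-i)^m\to U$. By observability, its kernel is the kernel of the block Hankel matrix $(c_{i+j})$. This recovers $U,\theta,s,t$ from $\phi$. \qed

\section{Admissible types}

From now on $m=2$.

\begin{lem}\label{adm.lem}
Let $U$ have type $\tau$.
\begin{enumerate}
\item If $H^0(U)$ generates $(U,\theta)$ for some $\theta$, then $\tau$ satisfies {\rm (\ref{type.defn}.1)}.
\item If $\tau$ satisfies {\rm (\ref{type.defn}.1)}, then $s$ generates $(U,\theta)$ for general $\theta$ and $s:\o^2\to U$.
\end{enumerate}
\end{lem}

Proof. Write $U=\bigoplus U_j\otimes\o(j)$. The block $\theta_{il}:U_l\to U_i$ consists of forms of degree $i-l+1$. The $U_i$-component of a section has degree $i$.

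(1) Suppose that $j<0$, $\tau_{j+1}\leq 1$ and $\tau_{j+1}<\tau_j$. Set $a=\sum_{i\leq j}\tau_i$. The rows of $w-\theta$ with $i\leq j$ have nonzero entries only in the columns with $l\leq j+1$. They form an $a\times(a+\tau_{j+1})$ matrix. The locus in $\a^3$ where this matrix has rank $<a$ is a cone. It contains the origin, because there the $j$th block row reduces to $\theta_{j,j+1}$, which has rank $<\tau_j$. Being determinantal, the locus has codimension $\leq\tau_{j+1}+1\leq 2$.

So the rank drops at some point of $\p^2$. This point is not $o$, since the minor with columns $l\leq j$ is monic in $w$. We obtain a left eigenvector of some $\theta(p)$ supported on the summands with $i\leq j<0$. It kills every global section, a contradiction.

(2) Fix general values for the constant blocks $\theta_{j,j+1}$ and $s_0$. We bound the set of those values of the other blocks for which
$$
\xi(w-\theta)=0\qtq{and}\xi s=0
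\eqno{(\ref{adm.lem}.3)}
$$
hold at some point of $\p^2\setminus\{o\}$, for some covector $\xi=(\xi_i)\neq 0$.

Let $j$ be the largest index with $\xi_j\neq 0$. Then $\xi_j\theta_{j,j+1}=0$, and if $j=0$ then also $\xi_0s_0=0$. So $\xi_j$ lies in a fixed space of dimension $\kappa$, where $\kappa=\tau_j-\tau_{j+1}$ for $j\neq 0$ and $\kappa=\tau_0-\tau_1-2$ for $j=0$. We may assume that $\kappa>0$. The point and the class $[\xi]$ together depend on $\sum_{l<j}\tau_l+\kappa+1$ parameters.

Once these are fixed, the columns $l\leq j$ of $\xi(w-\theta)=0$ impose $\sum_{l\leq j}\tau_l$ independent conditions. Indeed, the blocks $\theta_{jl}$ have positive degree, so the values $\xi_j\theta_{jl}(p)$ can be prescribed freely. For $j>0$, the equation $\xi s=0$ imposes two more conditions, on $s_j$. Hence the set where (\ref{adm.lem}.3) is solvable has codimension at least
$$
\tau_{j+1}-1\ \mbox{ if $j<0$,}\qquad \tau_{j+1}+1\ \mbox{ if $j\geq 0$.}
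$$
If $j<0$, then $\kappa>0$ and (\ref{type.defn}.1) give $\tau_{j+1}\geq 2$. So the codimension is always positive. \qed

\begin{say}[Proof of Theorem \ref{geom.thm}.2]\label{geom2.pf}
The group $\SL_4$ preserves types and moves any morphism to a based one. By Lemma \ref{real.lem}, the based morphisms of type $\tau$ are those given by minimal realizations on a bundle $U$ of type $\tau$. Since $U^\vee(1)$ has type $\bar\tau$, Lemma \ref{adm.lem} shows that such realizations exist iff $\tau$ is admissible. They form an open subset of a vector space, so $\maps_\tau$ is irreducible. It is locally closed by semicontinuity, as there are only finitely many admissible types of degree $d$.

The automorphism $h\mapsto h^T$ of $Q^4$ interchanges the two families of planes, and so also the universal quotient bundle and the dual of the universal subbundle. It transposes realizations. Thus using the second bundle in (\ref{type.defn}.2) replaces $\tau$ by $\bar\tau$. \qed
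\end{say}

\section{Removing base points}\label{sec.dense}

\begin{lem}\label{factor.lem}
Tuples without common factor are dense in $\maps_d(\p^2,Q^4)$.
\end{lem}

Proof. Let $F=\psi F'$, where $\deg\psi>0$ and $F'$ has no common factor. Choose coordinates in which $Q^4=(\sum_{i=1}^3x_iy_i=0)$, and write $F'=(f_1,f_2,f_3;g_1,g_2,g_3)$. For a general such choice, $f_1$ is prime to $\psi$. Pick $\psi'$ prime to $\psi$ and of the same degree. Then
$$
F_z=F+z\psi'\cdot(0,0,0;f_2,-f_1,0)
$$
lies in $\maps_d(\p^2,Q^4)$ for every $z\in k$. Suppose that $z\neq 0$ and that $F_z$ has a common prime factor. If it divides $\psi$, then it divides $\psi'f_1$. If it does not, then it divides every entry of $F'$. Both are impossible. \qed

\begin{lem}\label{eigen.lem}
Let $U$ be any bundle on $\p^1$ and $\theta:U\to U(1)$ general. Then $\theta(p)$ has distinct eigenvalues for all but finitely many $p$, and it never has an eigenvalue of multiplicity $\geq 3$.
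\end{lem}

Proof. Let $d$ be the rank of $U$. For fixed $p$, the values $\theta(p)$ fill a linear space $V$ of matrices that contains the diagonal ones. The nilpotent matrices in $V$ form a cone meeting the diagonal matrices only at $0$, so this cone has codimension $\geq d$. By scaling and semicontinuity, every fiber of the characteristic polynomial $V\to\a^d$ has codimension $\geq d$. Hence double eigenvalues occur in codimension $\geq 1$ and triple ones in codimension $\geq 2$. Now let $p$ vary. \qed

\begin{say}[Proof of Theorem \ref{geom.thm}.1]
Let $\Omega$ be the complement of the closure of $\maps_d^\circ(\p^2,Q^4)$, and suppose that $\Omega\neq\emptyset$. It is open and invariant under $\SL_3\times\SL_4$. By Lemma \ref{factor.lem}, it contains a based tuple $F=(f,h,g)$ without common factor. Applying Lemma \ref{real.lem}.2 to $(f,h^T,g)$ and transposing, we get an observable realization $(\tilde U,\theta,s,t)$ of $F$. All these properties are open in $(\theta,s,t)$. Changing $F$, we may therefore take first $\theta$ and then $s$ to be general.

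Let $\tilde M$ be the cokernel of $w-\theta$. It is a sheaf on the curve $(f=0)$, with $\pi_*\tilde M=\tilde U$. Let $M\subset M'\subset\tilde M$ be the subsheaves generated by $s$ and by all global sections. The base locus of $F$ is finite, so $\pi_*M$ and $\pi_*M'$ have rank $d$ by Lemma \ref{real.lem}.1.

The fiber of $M'$ at a point over $p$ is the cokernel of $w-\theta(p)$ on $(\pi_*M')(p)$. Its dimension is at most the multiplicity of the eigenvalue $w$. By Lemma \ref{eigen.lem}, this dimension is $\leq 2$ everywhere and $\leq 1$ outside a finite set. Pairs of global sections fail to span a fiber of dimension 1 in codimension 2, and a fiber of dimension 2 in codimension 1. Since $s$ is general, $M=M'$.

Thus $U:=\pi_*M\subset\tilde U$ satisfies $H^0(U)=H^0(\tilde U)$. Restricting $\theta$ and $t$ gives a controllable realization of $F$ on $U$. We claim that the type $\tau$ of $U$ is admissible. By Lemma \ref{adm.lem}.1, $\tau$ satisfies (\ref{type.defn}.1), so it remains to consider $\bar\tau$.

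Let $e$ be the length of $\tilde U/U$. Since the $h^0$ agree, $h^1(U)-h^1(\tilde U)=e$. By Serre duality,
$$
h^0\bigl(U^\vee(-2)\bigr)-h^0\bigl(\tilde U^\vee(-2)\bigr)=e.
$$
So $H^0(U^\vee(-2))$ surjects onto $U^\vee(-2)/\tilde U^\vee(-2)$. Multiplying by a cubic form that does not vanish on the support of this quotient, we see that $H^0(U^\vee(1))$ surjects onto $U^\vee(1)/\tilde U^\vee(1)$. By observability, $(\tilde U^\vee(1),\theta^T)$ is generated by its global sections. Hence so is $(U^\vee(1),\theta^T)$, and $\bar\tau$ satisfies (\ref{type.defn}.1) by Lemma \ref{adm.lem}.1.

Now Lemma \ref{adm.lem}.2 shows that a general realization on $U$ is minimal. Thus $F$ is a limit of morphisms, contradicting $F\in\Omega$. \qed
\end{say}

\section{Hermitian realizations}\label{sec.herm}

In this section $Q^4$ is a smooth quadric over an arbitrary field $K$, with a $K$-point $e$. A morphism is {\it based} if it sends $o$ to $e$.

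\begin{say}[The quaternion algebra]\label{quat.say}
Write $Q^4=(fg=\nu(h))$ with $e=(1{:}0{:}0)$, where $\nu$ is a nondegenerate form on a 4-dimensional space $H$. After rescaling, we may fix $h_1\in H$ with $\nu(h_1)=1$. Over a separable closure, $(H,\nu,h_1)$ becomes $(M_2,\det,1)$. The automorphisms of this triple are the conjugations, possibly composed with transposition.

Via $h\mapsto(h,h^T)$, these are exactly the automorphisms of the algebra $M_2\times M_2$ with the involution $(x,y)^*=(y^T,x^T)$. Galois descent therefore gives a $K$-algebra with involution $(B,*)$ such that $H=\{x\in B:x^*=x\}$; compare \cite[\S15]{KMRT}. Transposition interchanges both the two factors and the two families of planes. So $B$ is a quaternion algebra over $L$, and $\nu$ is the restriction of its reduced norm. We fix $\lambda\in L$ with $\lambda+\lambda^*=1$.

For a field extension $K'/K$,
$$
B_{K'}\mbox{ is split}\quad\Leftrightarrow\quad\nu\mbox{ is isotropic over }K'.
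\eqno{(\ref{quat.say}.1)}
$$
Indeed, an isotropic vector gives zero divisors. Conversely, if $a\in B_{K'}$ is an idempotent of rank 1, then $a^*B_{K'}a$ contains a nonzero symmetric element, and its norm is 0.
\end{say}

\begin{defn}
A {\it hermitian realization} over $K'$ consists of
\begin{itemize}
\item a vector bundle $\E$ on $\p^1_{K'}$ with a right $B$-action,
\item a perfect hermitian form $\langle\ ,\ \rangle:\E\times\E\to B\otimes\o(1)$,
\item a self-adjoint $B$-linear map $\theta:\E\to\E(1)$ and a section $b\in H^0(\E)$.
\end{itemize}
It is {\it minimal} if the $\theta^ib$ generate every fiber of $\E$ as a $B$-module.

Over an algebraically closed field we can write $\E=U^{\oplus 2}\oplus U^\vee(1)^{\oplus 2}$ and $b=(s,t^T)$. Then $\langle b,\theta^ib\rangle\in H$ is the matrix $t\theta^is$. So we get back Definition \ref{real.defn}, with the same notion of minimality. The {\it type} of $\E$ is that of $U$.
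\end{defn}

Fix an admissible type $\tau$ of degree $d$. If $\tau\neq\bar\tau$, we assume that $L=K\times K$, so that having type $\tau$ makes sense over $K$.

\begin{prop}\label{herm.prop}
For every field $K'\supset K$, the formula $c_i=\langle b,\theta^ib\rangle$ gives a bijection between isomorphism classes of minimal hermitian realizations of type $\tau$ over $K'$ and based $K'$-morphisms of type $\tau$.
\end{prop}

Proof. A minimal hermitian realization gives a morphism over $\bar K'$ by Lemma \ref{real.lem}. The series (\ref{based.say}.1) is defined over $K'$, hence so is the morphism.

Conversely, start with a based $K'$-morphism. On $\bigoplus_{i\geq 0}w^iB\otimes\o(-i)$, define a hermitian form by
$$
\langle w^ix,w^jy\rangle=x^*c_{i+j}y.
\eqno{(\ref{herm.prop}.1)}
$$
Let $\E_\phi$ be the quotient by its radical, let $\theta$ be multiplication by $w$, and let $b=1$. Any minimal hermitian realization of the morphism is isomorphic to $\E_\phi$, by $w^ix\mapsto\theta^ibx$. The construction commutes with field extensions, and a minimal realization exists over $\bar K'$ by Lemma \ref{real.lem}. Therefore $\E_\phi$ is a minimal hermitian realization over $K'$. \qed

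\begin{say}[Models]\label{model.say}
A {\it model} over $K'$ is a graded $B_{K'}$-module $N=\bigoplus N_j$ with a perfect hermitian form, such that $N_i\perp N_j$ unless $i+j=1$, and such that $\bigoplus N_j\otimes\o(j)$ has type $\tau$. Thus $\dim_{K'}N_j=2(\tau_j+\tau_{1-j})$. We write $N_{\geq r}=\bigoplus_{j\geq r}N_j$.

Since $j\neq 1-j$ for every integer $j$, a model is the hyperbolic module on $N_{\geq 1}$. Modules over $B_{K'}$ are determined by their dimensions over the factors of the center. So a model is unique up to isomorphism, and
$$
\mbox{a model exists}\quad\Leftrightarrow\quad
\mbox{$B_{K'}$ is split or every $\tau_j$ is even.}
\eqno{(\ref{model.say}.1)}
$$
\end{say}

\begin{lem}\label{model.lem}
\begin{enumerate}
\item Every hermitian bundle $\E$ of type $\tau$ over $K'$ is isomorphic to $\bigoplus N_j\otimes\o(j)$ for a model $N$.
\item A filtered hermitian $B_{K'}$-module that becomes isomorphic over $\bar K'$ to a model, filtered by the $N_{\geq r}$, is isomorphic to a model over $K'$.
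\end{enumerate}
\end{lem}

Proof. In (1), the module $\Gamma=\bigoplus_\ell H^0(\E(\ell))$ is free over $K'[u,v]$. As $B_{K'}$ is semisimple, $(u,v)\Gamma$ has a graded $B$-stable complement. This gives a $B$-linear isomorphism $\E\cong\bigoplus N_j\otimes\o(j)$. In (2), split the filtration $B$-linearly.

In both cases $N_i\perp N_j$ for $i+j>1$, and the part $\langle\ ,\ \rangle_0$ of the form with $i+j=1$ is perfect. Hence $\langle x,y\rangle=\langle x,(1+X)y\rangle_0$, where $X$ is self-adjoint and strictly increases the index $j$. The substitution $1-\lambda X$ replaces $1+X$ by
$$
(1-\lambda^*X)(1+X)(1-\lambda X)=1+X',
$$
where $X'$ is a multiple of $X^2$. After finitely many such steps, $X=0$. \qed

\section{Birational types}\label{sec.bir}

We keep the assumptions of Section \ref{sec.herm}. Let $Y$ be the $K$-variety of based morphisms of type $\tau$. It is geometrically irreducible by (\ref{geom2.pf}). We study it by restricting realizations to the point $v=0$ of $\p^1$.

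\begin{say}[Coordinates]\label{coord.say}
Work over a field over which a model $N$ exists. Let $\End^{\geq r}$ be the space of $B$-linear maps that send each $N_j$ into $N_{\geq j+r}$. Let $\Sym^{\geq r}$ and $\Skew^{\geq r}$ be the subspaces where $X^*=X$ and $X^*=-X$. Over the algebraic closure their elements are pairs $(X,\pm X^T)$, so both have dimension
$$
\alpha_r=\sum_{i-j\geq r}\tau_i\tau_j.
$$
Set $u=1$. A hermitian realization on $\bigoplus N_j\otimes\o(j)$ is then a polynomial
$$
(\theta,b)=\sum_{r\geq 0}v^r(\theta_r,b_r),\qtq{where}
(\theta_r,b_r)\in R_r:=\Sym^{\geq r-1}\oplus N_{\geq r}.
$$
The automorphisms of the hermitian bundle are the polynomials $\gamma=\sum_{r\geq 0} v^r\gamma_r$ with $\gamma_r\in\End^{\geq r}$ and $\gamma^*\gamma=1$.

Let $P$ be the group of the constant ones. Geometrically it is a parabolic subgroup of $\mathrm{GL}_d$, so it is connected. The Cayley transform
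$$
X\mapsto(1+\lambda X)(1-\lambda^*X)^{-1}
\eqno{(\ref{coord.say}.1)}
$$
is a birational map from $\Skew^{\geq 0}$ to $P$, with inverse $\gamma\mapsto(\lambda+\lambda^*\gamma)^{-1}(\gamma-1)$. Thus $P$ is rational.
\end{say}

\begin{say}[Initial data]
The {\it initial datum} of a based morphism is the fiber of $\E$ at $v=0$, together with its hermitian form, its Harder--Narasimhan filtration, and the pair $(\theta_0,b_0)$. It has no nontrivial automorphisms, since the $\theta_0^ib_0$ generate. By the Cayley--Hamilton theorem those with $i<d$ suffice, so the fiber is a quotient of $B^d$.

Record the elements $\langle b_0,\theta_0^ib_0\rangle\in H$ for $i<2d$, and the preimages in $B^d$ of the steps of the filtration. This is a point of the $K$-variety
$$
T=H^{2d}\times(\mbox{a product of Grassmannians of }B^d).
$$
The datum is recovered from this point by linear algebra, as in (\ref{herm.prop}.1). So two data are isomorphic iff they give the same point, and a datum descends to the residue field of its point.

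On $Y\times\p^1$ the form (\ref{herm.prop}.1) has constant rank, and $\E_\phi$ has constant splitting type. As $Y$ is reduced, cohomology and base change shows that the initial data define a morphism $Y\to T$. Let $Y_0$ be the closure of its image. The generic initial datum is defined over $K(Y_0)$. By Lemma \ref{model.lem}.2, a model exists over $K(Y_0)$.
\end{say}

\begin{lem}\label{slice.lem}
$Y\simb Y_0\times\a^\rho$, where $\rho=\sum_{r\geq 1}\bigl(\dim R_r-\dim\Skew^{\geq r}\bigr)$.
\end{lem}

Proof. Work over $K_0=K(Y_0)$, and represent the generic datum by $(\theta_0,b_0)\in R_0$. Let $K'\supset K_0$ be a field. By Proposition \ref{herm.prop} and Lemma \ref{model.lem}, a $K'$-point of the generic fiber of $Y\to Y_0$ is given by a minimal realization on $\bigoplus N_j\otimes\o(j)$. Using $P(K')$, we can make its constant term equal to $(\theta_0,b_0)$. It is then unique up to automorphisms with $\gamma_0=1$.

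For $r\geq 1$ consider the linear map
$$
\delta_r:\Skew^{\geq r}\to R_r,\qquad X\mapsto\bigl([X,\theta_0],Xb_0\bigr).
$$
It is injective, since an element of its kernel kills every $\theta_0^ib_0$. Choose a complement $\Sigma_r$ to its image, defined over $K_0$.

For $X\in\Skew^{\geq r}$, the Cayley transform of $v^rX$ is an automorphism $1+v^rX+\cdots$. It adds $\delta_r(X)$ to $(\theta_r,b_r)$ and does not change the lower terms. By induction on $r$, we can thus arrange that $(\theta_r,b_r)\in\Sigma_r$ for all $r\geq 1$.

This normal form is unique. Indeed, suppose that $\gamma=1+v^rX+\cdots$ carries one normal form to another. Then $X\in\Skew^{\geq r}$ and $\delta_r(X)\in\Sigma_r$, so $X=0$.

Hence the generic fiber has the same field-valued points as the open subset of $\bigoplus_{r\geq 1}\Sigma_r$ where the realization is minimal. We conclude by (\ref{not}). \qed

\begin{lem}\label{stable.lem}
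Let $K_1/K$ be a regular field extension over which a model exists. Then $(Y_0)_{K_1}\times\a^{\dim P}\simb R_0$ over $K_1$.
\end{lem}

Proof. Let $R_0^\circ\subset R_0$ be the open subset where the $\theta_0^ib_0$ generate $N$. It maps to $T$. The constant terms of minimal realizations are dense in $R_0$, so the closure of the image is the integral variety $(Y_0)_{K_1}$.

The generic datum is defined over the function field of $(Y_0)_{K_1}$. By Lemma \ref{model.lem}.2 and the uniqueness of models, it gives a rational point of the generic fiber of $R_0^\circ\to(Y_0)_{K_1}$. Over every extension field, $P$ acts simply transitively on the points of this fiber. So the fiber is birational to $P$, which is rational. \qed

\medskip

The point is that $\rho$ exceeds $\dim P$. This turns the stable statement of Lemma \ref{stable.lem} into a birational one.

\begin{prop}\label{Y.prop}
The variety $Y$ has dimension $d^2+6d+\epsilon(\tau)$.
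\begin{enumerate}
\item If a model exists over $K$, then $Y$ is rational.
\item Suppose that some $\tau_j$ is odd. Let $Z$ be a smooth conic or quadric surface that has points over exactly those fields that split $B$. Then $Y$ is birational to the product of $Z$ and a projective space.
\end{enumerate}
\end{prop}

Proof. The sum defining $\rho$ telescopes. Since $\dim P=\alpha_0$ and $\dim N_{\geq 1}=2d$, we get
$$
\rho=\alpha_0+\sum_{r\geq 1}\dim N_{\geq r}\geq\dim P+2d.
\eqno{(\ref{Y.prop}.3)}
$$
Now (1) follows from Lemmas \ref{slice.lem} and \ref{stable.lem}, with $K_1=K$.

In (2), a model exists over $K(Y_0)$. By (\ref{model.say}.1), $Z$ has a point over this field, so it becomes rational there. Therefore
$$
Y\simb Y_0\times\a^\rho\simb Z\times Y_0\times\a^{\rho-\dim Z}.
$$
A model also exists over $K(Z)$, and $\rho-\dim Z\geq\dim P$. By Lemma \ref{stable.lem}, $Y_0\times\a^{\rho-\dim Z}$ is rational over $K(Z)$. This proves (2).

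Finally, take for $K_1$ the function field of $(\nu=0)$. The two lemmas give
\begin{align*}
\dim Y&=\dim R_0-\alpha_0+\rho=\alpha_{-1}+\sum_{r\geq 0}\dim N_{\geq r}\\
&=d^2-\sum_{i-j\geq 2}\tau_i\tau_j+2\sum_j\bigl((j+1)^++(2-j)^+\bigr)\tau_j.
\end{align*}
It remains to note that $(j+1)^++(2-j)^+=3+(j-2)^++(-1-j)^+$. \qed

\begin{say}[Proof of Theorems \ref{main.thm} and \ref{geom.thm}.3]\label{main.pf}
Suppose first that $\tau\neq\bar\tau$ and $L$ is a field. Then $\maps_{[\tau]}$ is the $L$-variety $\maps_\tau$ viewed over $k$. Likewise, $\OG(\p^2,Q^4)$ is one family of planes over $L$, viewed over $k$. So for the birational equivalence we may assume that $\tau=\bar\tau$ or $L=k\times k$, and treat $\maps_\tau$ alone.

Evaluation at $o$ is a surjection $\maps_\tau\to Q^4$. Its generic fiber is the variety $Y$ for $K=k(Q^4)$ and $e$ the generic point. This gives the dimension of $\maps_\tau$. If every $\tau_j$ is even, then $Y$ is rational, which gives the first column of the table.

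Suppose that some $\tau_j$ is odd. If $\tau=\bar\tau$, let $Z$ be the variety of lines through $e$. This is the quadric surface $(\nu=0)$. If $\tau\neq\bar\tau$, let $Z$ be the variety of planes through $e$ in one family, and use the other family for $\bar\tau$. This is the conic parametrizing one ruling of $(\nu=0)$. It has a point iff $(\nu=0)$ does.

By (\ref{quat.say}.1), Proposition \ref{Y.prop}.2 applies in both cases. Moreover, $Z$ is the generic fiber over $Q^4$ of the universal line, respectively of the universal plane of the chosen family. These are projectivized vector bundles over $\OG(\p^1,Q^4)$, respectively over a component of $\OG(\p^2,Q^4)$. This gives the second column.

Now let $k$ be the original field. A $k$-point $\Phi$ of $\maps_{[\tau]}$ gives a point $e=\Phi(o)\in Q^4(k)$, and it splits $L$ if $\tau\neq\bar\tau$. It also gives a model over $k$, by Proposition \ref{herm.prop} and Lemma \ref{model.lem}. So if some $\tau_j$ is odd, there is a $k$-line through $e$. If $L$ is split, this line lies in a $k$-plane. In every case $Z_\tau(k)\neq\emptyset$.

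Conversely, suppose that $Z_\tau(k)\neq\emptyset$. Then $Q^4$ is rational and $\maps_\tau$ is defined over $k$. If some $\tau_j$ is odd, $Q^4$ contains a $k$-line, so there is a $K$-line through the generic point. Hence a model exists over $K$, and $\maps_\tau$ is rational by Proposition \ref{Y.prop}.1. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{exist.cor}]
Since $k$ is infinite, $\maps_{[\tau]}$ has a $k$-point iff $Z_\tau$ does. Each of the conditions ``$\tau=\bar\tau$'' and ``every $\tau_j$ is even'' forces $d$ to be even, and together they force $4\mid d$. This proves necessity. For sufficiency, use the types with $\tau_1=d$ and with $\tau_0=\tau_1=d/2$. \qed
\end{say}

\section{Irreducible components}\label{sec.comp}

Here $k$ is algebraically closed. By (\ref{type.defn}.2) and Riemann--Roch, a morphism of type $\tau$ has
$$
c_2(E)=c_2(\tau):=\tbinom{d+1}{2}-\sum_jj\tau_j.
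$$
Its homology class is the pair $\bigl(c_2(\tau),d^2-c_2(\tau)\bigr)$. We call an admissible type {\it maximal} if $\maps_\tau$ is dense in an irreducible component of $\maps_d(\p^2,Q^4)$.

\begin{prop}\label{comp.prop}
Let $\tau$ be admissible of degree $d$.
\begin{enumerate}
\item If $\tau$ is maximal, then $\epsilon(\tau)\geq 0$.
\item If $\tau$ is not maximal, there is a maximal type $\sigma$ of degree $d$ such that $c_2(\sigma)=c_2(\tau)$, $\epsilon(\sigma)>\epsilon(\tau)$ and $\sum_j(j+\ell)^+\sigma_j\leq\sum_j(j+\ell)^+\tau_j$ for all $\ell$.
\item If $\tau$ is supported on two consecutive integers, it is maximal.
\item If $d\leq 5$, then $\tau$ is maximal iff $\epsilon(\tau)\geq 0$.
\end{enumerate}
\end{prop}

Proof. The bound (\ref{not}.1) gives (1). For (2), take a component containing $\maps_\tau$, and use Theorem \ref{geom.thm} and semicontinuity. In (3), each sum $\sum_j(j+\ell)^+\tau_j$ has the least value allowed by $d$ and $c_2$. So the inequalities in (2) would force $\sigma=\tau$.

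For (4), the case $d\leq 2$ follows from (3). For $d=3,4,5$ there are $10$, $20$ and $38$ admissible types. Up to conjugation, those with $\epsilon\geq 0$ are the following, written as strings of digits.
$$
\begin{array}{ll}
d=3: & 110,\ 111,\ 211,\ 321;\\
d=4: & 1100,\ 1110,\ 1111,\ 2111,\ 2211,\ 3211,\ 4321;\\
d=5: & 11100,\ 11110,\ 11111,\ 21111,\ 22111,\\
 & 22211,\ 32211,\ 43210,\ 43211,\ 54321.
\end{array}
$$
In each degree, these types and their conjugates have pairwise different $c_2$. So they are maximal by (2). \qed

\medskip

Only $1100$ is self-conjugate in this list, so we get $8$, $13$ and $20$ components. In higher degrees the homology class no longer determines the component.

\begin{exmp}
For $d=9$ the admissible types with $c_2=18$ are
$$
(7,6,5,4,3,2,1,0,-1)\qtq{and}(6,5,4,3,3,2,2,1,1).
$$
They have $\epsilon=2$ and $\epsilon=1$, and only the first has $h^0(E(-7))\neq 0$. By Proposition \ref{comp.prop}.2 both are maximal. This gives components of dimensions $141$ and $140$ in the same class. The second consists of the maps with $E\cong\o(6)\oplus\o(3)$.
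\end{exmp}

\section{Quadrics of dimension 3 and 6}\label{sec.36}

Assume that $\chr k\neq 2$, and let $Q^n$ be as in Theorem \ref{36.thm}. The special orthogonal group is connected and transitive on $Q^n$. So every component of $\maps^\circ_d(\p^2,Q^n)$ dominates $Q^n$ under evaluation at $o$. As in (\ref{main.pf}), it is enough to study based morphisms over $K=k(Q^n)$.

\begin{say}[Changes in the set-up]\label{change.say}
Write $Q^n=(fg=\nu(h))$ with $\nu(h_1)=1$. The descent in (\ref{quat.say}) again identifies $H$ with the symmetric elements of an algebra with involution $(B,*)$; see \cite[\S15]{KMRT}.
\begin{itemize}
\item For $n=3$ we use $\mathrm{PGO}_2\cong\mathrm{O}_2$. Then $B$ is a quaternion algebra over $K$, the involution is orthogonal and $\nu$ is the reduced norm. Again (\ref{quat.say}.1) holds.
\item For $n=6$ we use $\mathrm{PGSp}_4\cong\mathrm{SO}_5$, which suffices by our assumption on the 3-planes. Then $B$ is central simple of degree 4, the involution is symplectic and $\nu$ is the Pfaffian norm.
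\end{itemize}
Over $\bar K$, taking the graph of $h/f$ embeds $Q^3$ into $\grass(2,4)$ linearly. It embeds $Q^6$ into $\grass(4,8)$ as a spinor variety, and there the Pl\"ucker class is twice the hyperplane class.

So Lemma \ref{real.lem}, with $m=2$ or $4$, gives a minimal realization $(U,\theta,s,t)$ of rank $d$ or $2d$. The Hankel matrix $(t\theta^{i+j}s)$ factors as a surjection onto $U$ followed by a subbundle inclusion. Hence $\E_\phi\cong U^{\oplus m}$, and its hermitian form is perfect. It corresponds to a symmetric (for $n=3$) or alternating (for $n=6$) pairing $U\times U\to\o(1)$. Conversely, a minimal hermitian realization is controllable and self-dual, hence also observable. Thus Proposition \ref{herm.prop} holds.

Types are now those of $U$, and they are self-conjugate. A model has $\dim N_j=m\tau_j$. It is unique, and it exists iff the index of $B$ divides every $\tau_j$. The proofs of Lemmas \ref{model.lem}, \ref{slice.lem} and \ref{stable.lem} apply unchanged, with $\lambda=\frac12$ and with the rank of $U$ in place of $d$ in the definition of $T$. The group $P$ is connected, since it stabilizes a flag that includes a Lagrangian subspace. The based morphisms of each type that occurs form a geometrically irreducible variety $Y$.

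Consequently, the proof of Proposition \ref{Y.prop} gives the following. Let $Z$ be a geometrically integral $K$-variety which has a point over exactly those fields where a model exists, and which is rational over these fields. Then
$$
\rho\geq\dim P+\dim Z\quad\Rightarrow\quad Y\simb Z\times\p^{\dim Y-\dim Z}.
\eqno{(\ref{change.say}.1)}
$$
\end{say}

\begin{say}[Proof of Theorem \ref{36.thm}]
Let $n=3$. Self-adjoint maps correspond to symmetric forms on $U$, and skew maps to alternating ones. So $\dim\Sym^{\geq r}\geq\dim\Skew^{\geq r}$, and hence $\rho\geq\dim P+\dim N_{\geq 1}>\dim P$. Apply (\ref{change.say}.1) with $Z$ a point if every $\tau_j$ is even, and with $Z$ the conic of lines through $e$ otherwise. This proves (1).

Let $n=6$, and write $U=\bigoplus_{i=1}^d\bigl(\o(-a_i)\oplus\o(a_i+1)\bigr)$ with $a_i\geq 0$. Now $\theta$ is a section of $\wedge^2U$, and the skew endomorphisms are the sections of $(S^2U)(-1)$. Automorphisms act freely on minimal realizations, so
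$$
\dim Y=h^0(\wedge^2U)+4h^0(U)-h^0\bigl((S^2U)(-1)\bigr).
$$
The same expression with Euler characteristics equals $2d^2+9d$. Computing the $h^1$ terms, we get
$$
\dim Y-(2d^2+9d)=\sum_i\bigl(4(a_i-1)^+-2a_i\bigr)-\beta,
$$
where $\beta$ is the number of line bundle summands of $\wedge^2U$ of negative degree.

By Lemma \ref{adm.lem}.1, for each $i$ all the values $0,\dots,a_i-1$ occur among the $a_j$. So an index $i$ with $a_i\geq 1$ accounts for at least $2a_i-1$ negative summands, of the form $\o(-a_i-a_j)$ or $\o(-a_i+a_j+1)$ with $a_j<a_i$. Its total contribution to the right hand side is at most $-3$.

Based morphisms exist over $\bar K$, since $Q^6$ contains planes. By (\ref{not}.1), every component of the space of based morphisms has dimension $\geq 2d^2+9d$. Hence the type $\tau_0=\tau_1=d$ is dense in this space, and it has exactly this dimension.

For this type, $\dim P=d^2+\binom{d+1}{2}$ and
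$$
\rho=d^2+2\tbinom d2+4d-\tbinom{d+1}{2}=\dim P+2d.
$$
A model exists iff the index of $B$ divides $d$. By Albert's theorem \cite[16.5 and 16.8]{KMRT}, the index is $\leq 2$ iff $\nu$ is isotropic, and it is 1 iff $\nu$ is hyperbolic. We apply (\ref{change.say}.1) in three cases.
\begin{itemize}
\item If $4\mid d$, take $Z$ to be a point. This gives $Q^6$.
\item If $d\equiv 2\bmod 4$, take the quadric 4-fold $(\nu=0)$ of lines through $e$. This gives $\OG(\p^1,Q^6)$.
\item If $d\geq 3$ is odd, take the 3-planes through $e$ in one family. They form a Severi--Brauer 3-fold. This gives the corresponding component of $\OG(\p^3,Q^6)$. Each plane lies in a unique 3-plane of the family, so $\OG(\p^2,Q^6)$ is a projectivized vector bundle over that component.
\end{itemize}
Finally, for $d=1$ a morphism is a parametrized plane, and we get $\OG(\p^2,Q^6)\times\p^8$ directly. \qed
\end{say}

\end{document}
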